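\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal homogenization rates for pathwise Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
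We determine the size of the periodic homogenization error for Hamilton-Jacobi equations with a convex, coercive Hamiltonian and one continuous multiplicative signal. The error is bounded by an explicit count of the alternating records of the signal. In dimensions $d\ge6$, a single smooth Hamiltonian attains this bound for every signal, up to constant factors and a term of order $\eps$. The resulting rates are $\eps^{1/2}$ for continuous paths, $\eps^{(1+\alpha)/(2+\alpha)}$ for $\alpha$-H\"older paths, and $\eps\log(1/\eps)$ for Brownian motion. All three are optimal for $d\ge3$.
\end{abstract}

\section{Introduction}

This paper concerns the homogenization error for the pathwise Hamilton-Jacobi equation
\begin{equation}\label{E:main}
du^\eps+H(Du^\eps,x/\eps)\cdot dW=0\quad\text{in }\RR^d\times(0,T],\qquad u^\eps(\cdot,0)=u_0\quad\text{on }\RR^d.
\end{equation}
Here $W:[0,T]\to\RR$ is any continuous path, and $H$ is convex and coercive in the gradient and periodic in space. The theory of such equations is due to Lions and Souganidis; see the notes \cite{So}. As $\eps\to0$, $u^\eps$ approaches the solution of
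\begin{equation}\label{E:hom}
du+\overline H(Du)\cdot dW=0\quad\text{in }\RR^d\times(0,T],\qquad u(\cdot,0)=u_0\quad\text{on }\RR^d,
\end{equation}
where $\overline H$ is the usual effective Hamiltonian.

Seeger \cite{S1} proved this convergence for smooth, uniformly convex, positively homogeneous $H$. He showed that a rate $\eps^\beta$ for the classical problem gives the rate $\eps^{\alpha\beta/(1+\alpha)}$ for $\alpha$-H\"older paths. The exponent $\beta=1/3$ was known from Capuzzo-Dolcetta and Ishii \cite{CDI}. In \cite{S2}, he obtained convergence, without a rate, for all convex and coercive $H$.

Tran and Yu \cite{TY}, using a lemma of Burago \cite{Bu}, have since shown that $\beta=1$ in the convex case. Together with \cite{S1}, this gives $\eps^{\alpha/(1+\alpha)}$, and so any exponent below $1/3$ for Brownian motion. We know of no better estimate in the literature. The natural question is whether the rate $\eps$ survives for rough paths. We show that it does not, and we identify what replaces it.

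\begin{definition}\label{D:spiral}
A strictly monotone sequence $t_0,t_1,\dots,t_n\in[0,T]$ is a \emph{$\delta$-spiral of length $n$} if, for $1\le k\le n$, the value $W_{t_k}$ is at distance at least $\delta$ from the range of $W$ between $t_0$ and $t_{k-1}$, and lies alternately above and below that range. The spiral is \emph{outward} if $0=t_0<t_1<\cdots$, and \emph{inward} if $t_0>t_1>\cdots$. Let $N_\delta$ be the greatest length of an outward or inward $\delta$-spiral, and $N^+_\delta$ the greatest length of an outward one. Set
\[
\Lambda_\eps(W):=\eps+\inf_{\delta>0}(\delta+\eps N_\delta)\quad\text{and}\quad
\Lambda^+_\eps(W):=\eps+\inf_{\delta>0}(\delta+\eps N^+_\delta).
\]
\end{definition}

We write $\cE_\eps(H,W)$ for the supremum of $\nor{u^\eps-u}{\RR^d\times[0,T]}$ over all $1$-Lipschitz $u_0$. The assumptions quoted below are listed in Section \ref{S:assumptions}.

\begin{theorem}\label{T:upper}
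Assume \eqref{A:H} and \eqref{A:per}. For every continuous $W$, every $L$-Lipschitz $u_0$, and all $\eps,T>0$,
\[
\nor{u^\eps-u}{\RR^d\times[0,T]}\lesssim_{H,L}\Lambda_\eps(W).
\]
\end{theorem}

This estimate cannot be improved for any path, once the dimension is at least six.

\begin{theorem}\label{T:lower}
For each $d\ge3$ there is a smooth $H$ satisfying \eqref{A:H} and \eqref{A:per} such that, for every continuous $W$ and all $\eps,T>0$,
\[
\cE_\eps(H,W)+\eps\gtrsim_H\Lambda_\eps^+(W),\qquad\text{and, if }d\ge6,\qquad\cE_\eps(H,W)+\eps\approx_H\Lambda_\eps(W).
\]
\end{theorem}

In particular, for $d\ge6$, the rate $\eps$ holds for every Hamiltonian exactly when $\sup_\delta N_\delta<\infty$. Counting spirals gives the optimal rates in the usual classes of paths.

\begin{theorem}\label{T:rates}
Assume \eqref{A:H} and \eqref{A:per}.
\begin{enumerate}
\item[(a)] For $0\le\alpha\le1$,
\[
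\cE_\eps(H,W)\lesssim_H\eps+\left(T^\alpha[W]_\alpha\right)^{\frac1{2+\alpha}}\eps^{\frac{1+\alpha}{2+\alpha}}.
\]
For the Hamiltonian of Theorem \ref{T:lower}, $T=1$, and small $\eps$, the supremum of $\cE_\eps(H,W)$ over $[W]_\alpha\le1$ is comparable to $\eps^{\frac{1+\alpha}{2+\alpha}}$.
\item[(b)] If $W$ is a Brownian motion, then, almost surely and for all small $\eps$,
\[
\cE_\eps(H,W)\lesssim_H\eps\log(1/\eps).
\]
The reverse inequality holds for the Hamiltonian of Theorem \ref{T:lower}. If $d\ge4$, it also holds for a Hamiltonian $\langle A(y)p,p\rangle$ with $A$ smooth, periodic, and positive definite.
\end{enumerate}
\end{theorem}

The case $\alpha=0$ gives the rate $\eps^{1/2}$ for every continuous path, with a constant that depends on $W$ only through its oscillation. The last assertion of (b) shows that the Brownian rate is optimal already under the hypotheses of \cite{S1}. For random media, we improve the rate $\eps^{\alpha\beta/2}$ of \cite{S1} to $\eps^{(1+\alpha)\beta/3}$, and to $\eps^\beta\log^2(1/\eps)$ for Brownian motion.

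Some questions remain open. We prove no lower bound for $d\le2$, none from inward spirals for $d\le5$, and none in random media. For smooth, uniformly convex $H$ and arbitrary continuous paths, we show only that the best exponent lies in $[1/2,3/4]$ when $d\ge4$.

Section \ref{S:strategy} describes the method. Sections \ref{S:assumptions} and \ref{S:prelim} contain the assumptions and the reduction of the path. Theorems \ref{T:upper}, \ref{T:lower}, and \ref{T:rates} are proved in Sections \ref{S:upper}, \ref{S:lower}, and \ref{S:rates} respectively. The Appendix proves the well-posedness facts that we use.

\medskip
{\bf Notation.} We write $\nor fA:=\sup_A|f|$ and $B_r:=\{|x|\le r\}$. The set $\Lip_L$ consists of the $L$-Lipschitz functions on $\RR^d$, bounded or not. The $\alpha$-H\"older seminorm on $[0,T]$ is $[W]_\alpha$, so that $[W]_0$ is the oscillation. The symbols $\lesssim$, $\gtrsim$, and $\approx$ hide positive constants, with their dependence shown by subscripts where it matters.

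\section{The difficulties and the strategy}\label{S:strategy}

On an interval where $W$ is monotone, \eqref{E:main} is a classical problem and the error is $O(\eps)$. Each change of direction may add another $O(\eps)$. The argument of \cite{S1} interpolates $W$ on a time grid and pays this error at every node.

Most changes of direction have no effect. Gassiat, Gess, Lions, and Souganidis \cite{GGLS} showed that, for convex $H$, the solution depends only on the successive extrema of the path. Hoel, Karlsen, Risebro, and Storr{\o}sten found a related cancellation for conservation laws, and used it for numerical schemes \cite{HKRS}. There may still be infinitely many successive extrema. We therefore first round the \emph{values} of $W$ to a grid of size $\delta$, and only then cancel. This costs $O(\delta)$ and leaves $O(N_\delta+1)$ monotone pieces.

The main difficulty is the lower bound. The errors made on rising and falling pieces tend to cancel, and we must make them add up. We view the solution as the value of a game played backward in time, in which a minimizer moves on the rising pieces and a maximizer on the falling ones. The medium has two lanes separated by a potential barrier, in the spirit of Hedlund's example \cite{He}. Changing lanes costs a multiple of $\eps$, which the effective equation does not see.

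We choose $u_0$ so that the minimizer can secure the value $0$ in the effective game only by following a zigzag route. In the oscillatory game, this route makes him change lanes at every turn, while his opponent never has to. The route is inspired by the one-dimensional chain of intervals used in \cite[Section 3]{GGLS} to bound the speed of propagation from below. Games were also used by Cooperman \cite{Co} to exhibit slow homogenization for nonconvex autonomous equations.

\section{Assumptions}\label{S:assumptions}

\subsection{The Hamiltonian}
We always assume that
\begin{equation}\label{A:H}
H(\cdot,y)\text{ is convex},\quad\lim_{|p|\to\infty}\inf_yH(p,y)=+\infty,\quad\text{and}\quad H\in BUC(B_r\times\RR^d)\text{ for all }r>0.
\end{equation}
The medium is periodic if
\begin{equation}\label{A:per}
H(p,y+k)=H(p,y)\quad\text{for all }k\in\ZZ^d.
\end{equation}
In this case $\overline H$ is convex and coercive, so it also satisfies \eqref{A:H}.

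\subsection{The solution operators}
For $a\in\RR$ and Lipschitz $\phi$, let $S^\eps(a)\phi$ be the viscosity solution at time $|a|$ of
\[
U_t+\operatorname{sgn}(a)H(DU,x/\eps)=0,\qquad U(\cdot,0)=\phi.
\]
Let $S^0(a)$ be the corresponding operator for $\overline H$, and let $S$ stand for any $S^\eps$ with $\eps\ge0$.

We use the following standard facts (see \cite{Tr}). The operators preserve order and commute with constants, so they are contractions in the uniform norm. They satisfy $S(a)S(b)=S(a+b)$ if $ab\ge0$, and they have a finite speed of propagation on $\Lip_L$, uniformly in $\eps$. Finally, $S^0(a)$ preserves $\Lip_L$.

For a finite sequence $w=(w_0,\dots,w_n)$, we put
\[
S[w]:=S(w_n-w_{n-1})\cdots S(w_1-w_0).
\]

\subsection{Homogenization rates}
Under \eqref{A:H} and \eqref{A:per}, Tran and Yu \cite[Theorem 1.1]{TY} proved that
\begin{equation}\label{E:TY}
\nor{S^\eps(a)\phi-S^0(a)\phi}{\RR^d}\lesssim_{H,L}\eps\quad\text{for all }\phi\in\Lip_L\text{ and }a\in\RR.
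\end{equation}
Their statement is for $a\ge0$ and bounded $\phi$. Boundedness is removed by the finite speed of propagation. For $a<0$, apply their theorem to $-\phi$ and $H(-p,y)$. By convexity, the effective Hamiltonian of the latter is $\overline H(-p)$; see \cite[Section 4.1]{S1}.

For random media, we replace \eqref{A:per} with the hypothesis used in \cite{S1}. It asks for a convex, coercive $\overline H$ and $\beta>0$ such that, for each $L$ and all $\eps<\eps_0(L)$,
\begin{equation}\label{A:random}
\nor{S^\eps(a)\phi-S^0(a)\phi}{B_r}\lesssim_Lr\eps^\beta\quad\text{for all }\phi\in\Lip_L,\ r\ge1,\text{ and }|a|\le r.
\end{equation}

\section{Preliminary results}\label{S:prelim}

\subsection{Cancellation and stability}
The next lemma is known: the cancellation and monotonicity are from \cite{GGLS}, and the Lipschitz stability is from \cite[Appendix A]{S2}. The Appendix gives a short proof under \eqref{A:H}.

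\begin{lemma}\label{L:wp}
Assume \eqref{A:H}, and let $\eps\ge0$ and $\phi\in\Lip_L$. The constants below depend only on $H$ and $L$.
\begin{enumerate}
\item[(a)] If $a,b,c$ have the same sign and $|b|\le\min(|a|,|c|)$, then $S(a)S(-b)S(c)=S(a-b+c)$.
\item[(b)] The functions $S[w]\phi$ are uniformly Lipschitz, and $\nor{S[w]\phi-S[w']\phi}{\RR^d}\lesssim\max_k|w_k-w_k'|$.
\item[(c)] Along partitions $s=r_0<\dots<r_n=t$ with vanishing mesh, $S[W_{r_0},\dots,W_{r_n}]\phi$ has a uniform limit $S^W_{s,t}\phi$. This limit is Lipschitz in $W$ for the uniform norm. If $m\le W\le M$ on $[s,t]$, then
\begin{equation}\label{E:sandwich}
S(W_t-M)S(M-W_s)\le S^W_{s,t}\le S(W_t-m)S(m-W_s).
\end{equation}
\end{enumerate}
\end{lemma}

The solutions of \eqref{E:main} and \eqref{E:hom} are the functions $S^W_{0,t}u_0$. This is the unique continuous extension of the classical solution map, as in \cite{GGLS,S1,S2}. By construction, $S^W_{0,t}=S^W_{s,t}S^W_{0,s}$.

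\subsection{Reduction of the path}

\begin{lemma}\label{L:reduce}
For all $t\le T$ and $\delta>0$, there are times $0=\tau_0<\dots<\tau_n\le t$, with $n\le6N_\delta+4$, such that, for every $H$ satisfying \eqref{A:H}, $\eps\ge0$, and $\phi\in\Lip_L$,
\[
\nor{S^W_{0,t}\phi-S[W_{\tau_0},\dots,W_{\tau_n}]\phi}{\RR^d}\lesssim_{H,L}\delta.
\]
\end{lemma}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|W-W_{\sigma_i}|=\delta$. Keep the finitely many $\sigma_i\le t$. Interpolate $W$ linearly between them, and extend by a constant after the last one. The new path is within $2\delta$ of $W$ on $[0,t]$, so the estimate holds for the full list $(W_{\sigma_i})$.

We shorten this list by two operations. First, we delete an entry that lies between its two neighbors. Second, if three consecutive increments alternate in sign and the middle one is no longer than the other two, we delete both endpoints of the middle one. By the semigroup property and Lemma \ref{L:wp}(a), neither operation changes the operator. Both preserve the following property: between two consecutive retained times, all the $W_{\sigma_i}$ lie between the values at those two times.

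Let $\tau_0,\dots,\tau_n$ be the times that remain when neither operation applies. The increments alternate in sign. Their lengths $h_1,\dots,h_n$ are positive multiples of $\delta$, and no interior $h_k$ is at most both of its neighbors. Hence, for some $k^*$,
\[
h_1<\dots<h_{k^*}\quad\text{and}\quad h_{k^*+1}>\dots>h_n.
\]

For $1\le k\le k^*$, the range of $W$ on $[0,\tau_k]$ is within $\delta$ of the interval between $W_{\tau_{k-1}}$ and $W_{\tau_k}$. If $k+3\le k^*$, then $W_{\tau_{k+3}}$ lies beyond $W_{\tau_{k-1}}$ by at least $2\delta$. Also $|W_{\tau_3}-W_0|\ge\delta$ if $k^*\ge3$. Thus the times $\tau_0,\tau_3,\tau_6,\dots$ up to $\tau_{k^*}$ form an outward $\delta$-spiral. In the same way, $\tau_n,\tau_{n-3},\dots$ down to $\tau_{k^*}$ form an inward one. So $k^*$ and $n-k^*$ are both at most $3N_\delta+2$.
\end{proof}

\section{Homogenization: the upper bound}\label{S:upper}

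The periodic part of the following statement is Theorem \ref{T:upper}.

\begin{theorem}\label{T:both}
Assume \eqref{A:H}. Let $u_0\in\Lip_L$, $\delta>0$, and $N:=N_\delta+1$. Under \eqref{A:per},
\[
\nor{u^\eps-u}{\RR^d\times[0,T]}\lesssim_{H,L}\delta+N\eps.
\]
Under \eqref{A:random}, for $\eps<\eps_0(L)$, $r\ge1$, and $0\le\alpha\le1$,
\[
\nor{u^\eps-u}{B_r\times[0,T]}\lesssim_{H,L}\delta+N\left(r+T^\alpha[W]_\alpha N^{1-\alpha}\right)\eps^\beta.
\]
\end{theorem}

\begin{proof}
Fix $t\le T$ and take the times from Lemma \ref{L:reduce}. Set $a_k:=W_{\tau_k}-W_{\tau_{k-1}}$ and $\phi^\eps_k:=S^\eps[W_{\tau_0},\dots,W_{\tau_k}]u_0$. Then $\phi^0_k\in\Lip_L$, and $\phi^\eps_n$ and $\phi_n^0$ are within $C\delta$ of $u^\eps(\cdot,t)$ and $u(\cdot,t)$. We write
\[
\phi^\eps_k-\phi^0_k=\left(S^\eps(a_k)\phi^\eps_{k-1}-S^\eps(a_k)\phi^0_{k-1}\right)+\left(S^\eps(a_k)\phi^0_{k-1}-S^0(a_k)\phi^0_{k-1}\right).
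\]
In the periodic case, contraction and \eqref{E:TY} give $\nor{\phi^\eps_n-\phi^0_n}{\RR^d}\lesssim n\eps$.

In the random case, use Lemma \ref{L:wp}(b) and the finite speed of propagation. On any ball, the first term is bounded by the supremum of $|\phi^\eps_{k-1}-\phi^0_{k-1}|$ over the concentric ball whose radius is larger by $C|a_k|$. So \eqref{A:random} is applied $n$ times, with radii at most $r+C\sum_k|a_k|$. H\"older's inequality gives $\sum_k|a_k|\le T^\alpha[W]_\alpha n^{1-\alpha}$.
\end{proof}

\section{The lower bound: a switching example}\label{S:lower}

Let $d\ge3$, and write $x=(x',z)$ and $p=(p',p_d)$ with $x',p'\in\RR^{d-1}$. Fix two disjoint closed arcs $I_1,I_2$ of the circle $\TT$. These are the lanes. Choose smooth functions as follows.
\begin{itemize}
\item $V:\TT\to(-\infty,0]$ vanishes on $I_1\cup I_2$, and $\int\sqrt{-V}\ge3$ over each of the two complementary arcs.
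\item $\theta_1,\dots,\theta_{d-1}:\TT\to[0,1]$ attain the value $1$ and have pairwise disjoint supports. The support of $\theta_2$ lies in the interior of $I_2$, and the other supports lie in the interior of $I_1$.
\item $\chi:\RR^{d-1}\to[0,\infty)$ is convex and superlinear, and vanishes for $|p'|\le1$.
\end{itemize}
With $\theta=(\theta_1,\dots,\theta_{d-1})$, the Hamiltonian
\begin{equation}\label{E:example}
H(p,y):=\theta(y_d)\cdot p'+p_d^2+V(y_d)+\chi(p')
\end{equation}
satisfies \eqref{A:H} and \eqref{A:per}. In this section, $c$ and $C$ are positive constants that depend only on $H$.

\begin{proposition}\label{P:lower}
Suppose that $W$ has a $\delta$-spiral of length $n$ that is outward, or that is inward with $d\ge6$. Then, for all $0<\lambda\le1$ and $\eps>0$, there is a bounded $u_0\in\Lip_\lambda$, independent of $z$, such that
\[
\nor{u^\eps-u}{\RR^d\times[0,T]}\ge c\min(\lambda\delta,n\eps)-C\eps.
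\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $2\delta:=\Lambda^+_\eps(W)-\eps$. We may assume $\delta>0$. The definition of $\Lambda_\eps^+$ gives $\eps N_\delta^+\ge\delta$, so Proposition \ref{P:lower} with $\lambda=1$ yields $\cE_\eps\ge c\delta-C\eps$. For $d\ge6$, the same argument applies to $\Lambda_\eps$, and Theorem \ref{T:upper} gives the opposite inequality.
\end{proof}

We now prove the proposition. We may assume $\delta\ge\eps$ and $n\ge24$, since otherwise it is trivial. We may also replace $W$ by $-W$, because $-u^\eps(-x',z,t)$ solves \eqref{E:main} with that path, and likewise for $u$. Set
\[
\rho:=\frac\delta{8d}\quad\text{and}\quad\eta:=\frac\rho{4d}.
\]

\subsection{Representation formulas}
Since $H$ does not depend on $y_1,\dots,y_{d-1}$, the Lipschitz constant in $x'$ is preserved. If this constant is at most $1$, then $\chi$ plays no role. For $a>0$, the control formulas then read
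\begin{align}
S^\eps(a)\phi(x',z)&=\inf_\gamma\left\{\phi\Big(x'-\int_0^a\theta(\gamma/\eps)\,dr,\ \gamma(a)\Big)+\mathcal A(\gamma)\right\},\label{E:inf}\\
S^\eps(-a)\phi(x',z)&=\sup_\gamma\left\{\phi\Big(x'+\int_0^a\theta(\gamma/\eps)\,dr,\ \gamma(a)\Big)-\mathcal A(\gamma)\right\}.\label{E:sup}
\end{align}
Here $\gamma:[0,a]\to\RR$ is Lipschitz with $\gamma(0)=z$, and
\begin{equation}\label{E:action}
\mathcal A(\gamma):=\int_0^a\Big(\frac{\dot\gamma^2}4-V(\gamma/\eps)\Big)dr\ge\int_0^a\sqrt{-V(\gamma/\eps)}\,|\dot\gamma|\,dr.
\end{equation}
For $p_d=0$, the cell problem is one-dimensional. If $|p'|\le1$, it gives
\[
\overline H(p',0)=\max_\TT(\theta\cdot p'+V)=\max(0,p_1,\dots,p_{d-1}).
\]

It is convenient to add a coordinate. For $X=(X_0,X_1,\dots,X_{d-1})$, define the \emph{level} $\ell(X):=\sum_lX_l$ and the hyperplanes $\Pi_w:=\{\ell=w\}$. When the path has the value $w$, we identify $x'$ with the point of $\Pi_w$ whose last $d-1$ coordinates are $x'$. Points are ordered coordinatewise. We write $\up X:=\{Y:Y\ge X\}$, $\one:=(1,\dots,1)$, and $e_0,\dots,e_{d-1}$ for the coordinate vectors.

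For $\phi\in\Lip_1$ independent of $z$ and $X\in\Pi_{w'}$, the Hopf-Lax formula becomes
\begin{equation}\label{E:HL}
S^0(w'-w)\phi(X)=
\begin{cases}
\min\{\phi(Y):Y\in\Pi_w,\ Y\le X\}&\text{if }w'\ge w,\\
\max\{\phi(Y):Y\in\Pi_w,\ Y\ge X\}&\text{if }w'\le w.
\end{cases}
\end{equation}

We will choose a nonempty set $\cU$ that is upward closed, meaning that $\up X\subset\cU$ whenever $X\in\cU$. The initial datum is
\[
u_0(X):=\frac\lambda d\min\big(\eta,\operatorname{dist}_\infty(X,\cU)\big)\quad\text{for }X\in\Pi_{W_0}.
\]
Then $u_0\in\Lip_\lambda$ and $0\le u\le\mu:=\lambda\eta/d$. We say that $u(\cdot,t)$ vanishes on a set if it vanishes on the part of that set in $\Pi_{W_t}$. We call $Y\in\Pi_{W_s}$ \emph{safe at time $s$} if there is $P\ge Y$ with
\[
\ell(P)\ge\max_{[0,s]}W\quad\text{and}\quad P+\eta\one\notin\cU.
\]

\begin{lemma}\label{L:cones}
\emph{(a)} If $u(\cdot,s)$ vanishes on $\up X$ and $W\ge\ell(X)$ on $[s,t]$, then $u(\cdot,t)$ vanishes on $\up X$.

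\emph{(b)} We have $u^\eps\ge-C\eps$. If $Y$ is safe at time $s$, then $u^\eps(Y,z,s)\ge\mu-C\eps$ for all $z$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{E:HL} and the upper bound in \eqref{E:sandwich} with $m=\ell(X)$.

For (b), \eqref{E:sandwich} and two applications of \eqref{E:TY} give, for any $M\ge\max_{[0,s]}W$,
\[
u^\eps(\cdot,s)\ge S^0(W_s-M)S^0(M-W_0)u_0-C\eps\ge-C\eps.
\]
If $Y$ is safe, take $M=\ell(P)$. Since $\cU$ is upward closed, $u_0=\mu$ at every point of $\Pi_{W_0}$ below $P$. By \eqref{E:HL}, $S^0(M-W_0)u_0(P)=\mu$, and the claim follows from $Y\le P$.
\end{proof}

\subsection{The choice of times}

\begin{lemma}\label{L:times}
After replacing $W$ by $-W$ if necessary, there are $J\ge n/6-1$ and times
\[
s_1<t_1<s_2<\dots<t_{J-1}<s_J=:t_J
\]
such that, with $b_j:=W_{s_j}$ and $w_j:=W_{t_j}$, for $1\le j<J$,
\begin{equation}\label{E:T}
w_j\ge\max(b_j,b_{j+1})+\delta\quad\text{and}\quad W\ge b_{j+1}-\rho\text{ on }[t_j,t_{j+1}].
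\end{equation}
If the spiral is outward, then also
\begin{equation}\label{E:O}
b_{j+1}\le b_j-\delta,\qquad W\ge b_j-\rho\text{ on }[0,t_j],\qquad W\le w_j-\rho\text{ on }[0,s_j].
\end{equation}
If it is inward, then also
\begin{equation}\label{E:I}
b_{j+1}\ge b_j+\delta,\qquad W\le w_j-\rho\text{ on }[s_{j+1},s_J].
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_0,\dots,\tau_n$ be an outward spiral, and let $M$ and $m$ be the running maximum and minimum of $W$. For each $k\in\{3,6,\dots\}$ with $k<n$, let $t$ be the first time after $\tau_k$ at which $M$ has risen by $\rho$ or $m$ has fallen by $\rho$. Then $t\le\tau_{k+1}$. Changing the sign of $W$ if necessary, the first alternative occurs for at least half of these $k$. We keep only those.

For each of them, choose $s\le\tau_k$ with $W_s=m(\tau_k)$. Then
\[
m(t)\ge W_s-\rho,\qquad W_t\ge M(s)+\rho,\qquad W_t\ge W_s+\delta.
\]
Let $s'$ correspond to a later value of $k$. One of the steps $k+2$ and $k+3$ of the spiral goes down, so
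\[
W_{s'}\le m(\tau_{k+1})-\delta\le m(t)-\delta\le W_s-\delta.
\]
In particular, $s'>t$. Listing the pairs $(s,t)$ in order and discarding the last $t$ gives \eqref{E:T} and \eqref{E:O}.

For an inward spiral, apply the same construction to $r\mapsto W_{\tau_0-r}$, and then list the resulting times in their original order. Each pair $(s,t)$ now becomes a pair $(s_{j+1},t_j)$, and the displayed inequalities give \eqref{E:T} and \eqref{E:I}.
\end{proof}

\subsection{The route and the initial datum}
Let $i_j:=1$ for odd $j$ and $i_j:=2$ for even $j$. Put $X^1:=(b_1-\rho)e_0$. Obtain $X^{j+1}$ from $X^j$ by increasing coordinate $i_j$ by
\[
A_j:=w_j-b_j+\rho-3(d-1)\rho\ge\delta/2,
\]
and then adjusting coordinate $0$ so that $\ell(X^{j+1})=b_{j+1}-\rho$.

By \eqref{E:T}, $X^j_0-X_0^{j+1}=A_j+b_j-b_{j+1}>0$. So coordinate $0$ decreases with $j$, coordinates $1$ and $2$ do not decrease, and the others vanish. The choice of $A_j$ means that
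\begin{equation}\label{E:id}
X_0^j+\sum_{l\ge1}\left(X^{j+1}_l+3\rho\right)=w_j.
\end{equation}
Consequently,
\begin{equation}\label{E:cover}
\text{if }Y\in\Pi_{w_j}\text{ and }X_l^{j+1}\le Y_l\le X_l^{j+1}+3\rho\text{ for all }l\ge1,\text{ then }Y\ge X^j.
\end{equation}

With $M_j:=\max_{[s_j,s_{j+1}]}W$, define
\[
Q_j:=\{Y\in\Pi_{b_j}:Y\ge X^j-\eta\one,\ Y_l\le0\text{ for }l\ge3\}\quad\text{and}\quad\cZ_j:=Q_{j+1}+(M_j-b_{j+1})e_0\subset\Pi_{M_j}.
\]
The sets $\cZ_j$ are defined for $1\le j<J$. Comparing levels, we find that, for $Y\in Q_j$, $Z\in\cZ_j$, and $l\ge1$,
\begin{equation}\label{E:box}
-\eta\le Y_l-X_l^j\le2\rho\quad\text{and}\quad-\eta\le Z_l-X_l^{j+1}\le2\rho.
\end{equation}
Moreover, $Z_l\le0$ for $l\ge3$.

The next lemma says that the route secures the value $0$, and that the minimizer cannot leave it.

\begin{lemma}\label{L:route}
The set $\cU$ can be chosen so that the following hold.
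\begin{enumerate}
\item[(a)] $u(\cdot,t_j)$ vanishes on $\up X^j$ for $1\le j\le J$.
\item[(b)] If $2\le j<J$, $Z\in\cZ_j$, $Y\in\Pi_{b_j}$, and $Y\le Z$, then either $Y\in Q_j$ or $Y$ is safe at time $s_j$.
\end{enumerate}
\end{lemma}

We prove (a) by induction on $j$. By \eqref{E:T} and Lemma \ref{L:cones}(a), for the inductive step it is enough to show that $u(\cdot,t_j)$ vanishes on $\up X^{j+1}$. In the proof of (b), we write $Y^+:=Y+\eta\one$.

\begin{proof}[Proof of Lemma \ref{L:route} for an outward spiral]
Take
\[
\cU:=\up X^1\cup\bigcup_{k=2}^J\ \bigcup_{l\ge1}\up(X^k+3\rho e_l).
\]

(a) The case $j=1$ follows from \eqref{E:O} and Lemma \ref{L:cones}(a). For $l\ge1$, the level of $X^{j+1}+3\rho e_l$ is $b_{j+1}+2\rho\le b_j-\rho$. So, for the same reason, $u(\cdot,t_j)$ vanishes on the cones $\up(X^{j+1}+3\rho e_l)$. By \eqref{E:cover}, every other point of $\up X^{j+1}\cap\Pi_{w_j}$ lies in $\up X^j$, where $u(\cdot,t_j)$ vanishes by the inductive hypothesis.

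(b) There are three cases.

\emph{Case 1: $Y_0^+<X_0^j$.} Let $P_0:=\max(Y_0,X_0^j-2\eta)$, and $P_l:=X_l^{j+1}+3\rho-2\eta$ for $l\ge1$. Then $P\ge Y$ by \eqref{E:box}. By \eqref{E:id} and \eqref{E:O},
\[
\ell(P)\ge w_j-2d\eta\ge\max_{[0,s_j]}W.
\]
Coordinate $0$ shows that $P+\eta\one\notin\up X^k$ for $k\le j$. Coordinate $l$ shows that $P+\eta\one\notin\up(X^k+3\rho e_l)$ for $k>j$. Thus $Y$ is safe.

\emph{Case 2: $Y_0^+\ge X_0^j$, and $Y^+\ge X^k$ for some $k$.} Comparing levels gives $b_j+d\eta\ge b_k-\rho$, so $k\ge j$ by \eqref{E:O}. Then $Y_l^+\ge X_l^k\ge X_l^j$ for $l\ge1$. Also $Y_l\le Z_l\le0$ for $l\ge3$. Hence $Y\in Q_j$.

\emph{Case 3: $Y^+$ lies in no $\up X^k$.} We find an index $m$ such that $Y^++re_m$ lies in no $\up X^k$ for any $r\ge0$. Since $\cU\subset\bigcup_k\up X^k$, the point $P=Y+re_m$ with $r$ large then shows that $Y$ is safe.

If there is no $k$ such that $Y_l^+\ge X_l^k$ for all $l\ge1$, take $m=0$. Otherwise, let $k$ be the largest such index. Then $Y_0^+<X_0^k$, which excludes the cones with index at most $k$. If $k<J$, then $Y^+_{i_k}<X_{i_k}^{k+1}$, which excludes the remaining cones. So we may take $m\in\{1,2\}\setminus\{i_k\}$.
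\end{proof}

For an inward spiral, the path may make much larger excursions before time $s_1$. The set $\cU$ must therefore consist of cones of arbitrarily low level. This is the purpose of the three extra coordinates.

\begin{proof}[Proof of Lemma \ref{L:route} for an inward spiral, $d\ge6$]
Write $\hat X:=(X_0,X_1,X_2)$. For $l\in E:=\{3,\dots,d-1\}$, let $l'$ be the cyclic successor of $l$ in $E$. Let $\mathcal X$ be the set of $X$ such that $\hat X\ge\hat X^k$ for some $k$. Take $\cU:=\cU_1\cup\cU_2\cup\bigcup_{l\in E}\cU_l$, where
\begin{align*}
\cU_1&:=\{X:X_0\ge X_0^1\},\\
\cU_2&:=\{X\in\mathcal X:\text{there is no }Z\in\textstyle\bigcup_k\cZ_k\text{ with }\hat X\le\hat Z+(\eta,\eta,\eta)\},\\
\cU_l&:=\{X\in\mathcal X:X_l\ge2\eta,\text{ and }X_m\ge0\text{ for all }m\in E\setminus\{l'\}\}.
\end{align*}
These sets are upward closed. They are invariant under translations along $e_1$, $e_3$, and $e_{l'}$ respectively. So $\cU$ is a union of cones of arbitrarily low level, and, by Lemma \ref{L:cones}(a), $u$ vanishes on $\cU$ at all times.

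(a) The case $j=1$ holds because $\up X^1\subset\cU_1$. Let $Y\in\Pi_{w_j}\cap\up X^{j+1}$ with $Y\notin\cU$. Since $Y$ lies in no $\cU_l$ with $l\in E$, we have $0\le Y_l<2\eta$ for all $l\in E$. Since also $Y\notin\cU_2$, there are $k$ and $Z\in\cZ_k$ with $Y\le Z+3\eta\one$.

Comparing levels gives $w_j\le M_k+3d\eta<M_k+\rho$, so $k\le j$ by \eqref{E:I}. Now \eqref{E:box} yields $Y_l\le X_l^{j+1}+3\rho$ for $l\ge1$. By \eqref{E:cover}, $Y\in\up X^j$, and the inductive hypothesis applies.

(b) By \eqref{E:I}, $M_j\le w_{j-1}-\rho$. Using \eqref{E:box}, and then \eqref{E:id} with index $j-1$, we obtain
\[
Z_0\le M_j-\sum_{l\ge1}(X_l^{j+1}-\eta)\le X_0^{j-1}-\rho+(d-1)(3\rho+\eta)-A_j\le X_0^{j-1}-\rho.
\]
Hence $Y_0^+<X_0^{j-1}\le X_0^1$. Since also $Y\le Z$, the point $Y^++re_l$ lies outside $\cU_1\cup\cU_2$ for all $l\in E$ and $r\ge0$. To show that $Y$ is safe, it is thus enough to find $l\in E$ for which this ray also avoids every $\cU_m$ with $m\in E$.

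If $Y^+\notin\mathcal X$, any $l\in E$ will do. If $Y_m^+<0$ for some $m\in E$, take $l=m'$. All coordinates of $Y^+$ indexed by $E$ are at most $\eta$, so the ray could only meet $\cU_l$. It does not, because $E$ has at least three elements, and so $m\ne l'$.

In the remaining case, $Y^+\ge X^k$ for some $k$. The bound $Y_0^+<X_0^{j-1}$ gives $k\ge j$. Comparing levels gives $b_j+d\eta\ge b_k-\rho$, so $k\le j$ by \eqref{E:I}. Therefore $Y\in Q_j$.
\end{proof}

\subsection{The accumulation of errors}

\begin{proof}[Proof of Proposition \ref{P:lower}]
For $y\in\TT$, let $\pi_i(y)$ be the least value of $\int\sqrt{-V}$ over arcs that join $y$ to $I_i$. Define
\[
g_j:=\inf\left\{u^\eps(Y,z,s_j)+\eps\pi_{i_j}(z/\eps):Y\in Q_j,\ z\in\RR\right\}.
\]
By Lemma \ref{L:cones}(b), $g_2\ge-C\eps$. We claim that
\begin{equation}\label{E:gain}
g_{j+1}\ge\min(\mu-C\eps,\ g_j+\eps)\quad\text{for }2\le j<J.
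\end{equation}
Let $v:=S^\eps(M_j-b_j)u^\eps(\cdot,s_j)$. By \eqref{E:sandwich}, $u^\eps(\cdot,s_{j+1})\ge S^\eps(b_{j+1}-M_j)v$.

\emph{The minimizer's move.} Let $Z\in\cZ_j$ and $z/\eps\in I_{i_{j+1}}$, and consider any $\gamma$ in the formula \eqref{E:inf} for $v(Z,z)$. Let $Y\in\Pi_{b_j}$ be the endpoint that it produces. Since $\theta_l\ge0$ and $\sum_l\theta_l\le1$, we have $Y\le Z$, so Lemma \ref{L:route}(b) applies.

If $Y$ is safe, the total cost is at least $\mu-C\eps$. Otherwise $Y\in Q_j$, and \eqref{E:box} gives
\[
\int\theta_{i_j}(\gamma/\eps)\,dr=Z_{i_j}-Y_{i_j}\ge A_j-\eta-2\rho>0.
\]
So $\gamma/\eps$ visits $I_{i_j}$, having started in the other lane. By \eqref{E:action}, $\mathcal A(\gamma)\ge3\eps+\eps\pi_{i_j}(\bar z/\eps)$, where $\bar z$ is the endpoint of $\gamma$. The total cost is then at least $g_j+3\eps$. We have shown that
\begin{equation}\label{E:v}
v(Z,z)\ge\min(\mu-C\eps,\ g_j+3\eps)\quad\text{for }Z\in\cZ_j\text{ and }z/\eps\in I_{i_{j+1}}.
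\end{equation}

\emph{The maximizer's move.} Let $Y\in Q_{j+1}$ and $z\in\RR$, and put $\pi:=\pi_{i_{j+1}}(z/\eps)$. There is an arc of length at most $1$, from $z/\eps$ to an endpoint of $I_{i_{j+1}}$, over which $\int\sqrt{-V}=\pi$. In \eqref{E:sup}, let $\gamma/\eps$ follow this arc with $|\dot\gamma|=2\sqrt{1-V(\gamma/\eps)}$, and then stop.

The transit takes time at most $\eps/2\le M_j-b_{j+1}$. Both $V$ and $\theta$ vanish at the stopping point. Hence $x'$ moves by at most $\eps/2$, and, integrating over the arc,
\[
\mathcal A(\gamma)=\eps\int\frac{1-2V}{2\sqrt{1-V}}\,dy\le\eps\int\sqrt{1-V}\,dy\le\eps(\pi+1).
\]
The point of $\Pi_{M_j}$ with the same $x'$ as $Y$ is $Y+(M_j-b_{j+1})e_0$, which belongs to $\cZ_j$. Since $v$ is $1$-Lipschitz in $x'$, \eqref{E:v} gives
\[
u^\eps(Y,z,s_{j+1})\ge\min(\mu-C\eps,\ g_j+3\eps)-\eps\pi-2\eps.
\]
This proves \eqref{E:gain}, with a constant that does not depend on $j$.

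Iterating, $g_J\ge\min(\mu,J\eps)-C\eps$. Take $Y:=X^J+\rho e_0\in Q_J$ and $z/\eps\in I_{i_J}$. Then $u^\eps(Y,z,s_J)\ge g_J$, while $u(Y,s_J)=0$ by Lemma \ref{L:route}(a). Since $\mu=\lambda\delta/(32d^3)$ and $J\ge n/6-1$, the proof is complete.
\end{proof}

\section{H\"older and Brownian paths}\label{S:rates}

\subsection{Counting spirals}

\begin{lemma}\label{L:holder}
For $0\le\alpha\le1$, $N_\delta\le\left(4T^\alpha[W]_\alpha/\delta\right)^{1/(1+\alpha)}$.
\end{lemma}

\begin{proof}
Along a $\delta$-spiral of length $n$, induction gives $|W_{t_k}-W_{t_{k-1}}|\ge k\delta$. One of the last $\lceil n/2\rceil$ steps takes time at most $2T/n$. Hence $n\delta/2\le[W]_\alpha(2T/n)^\alpha$.
\end{proof}

The next computation is close to the analysis of the Brownian skeleton in \cite{GGLS}.

\begin{lemma}\label{L:BM}
If $W$ is a Brownian motion, then, almost surely and for all small $\delta$,
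\[
\tfrac15\log(1/\delta)\le N_\delta^+\le N_\delta\le10\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Extend $W$ to a two-sided Brownian motion, and fix the side of the first step. Let $\tau_0=0$. Let $\tau_k$ be the first time after $\tau_{k-1}$ at which $W$ is at distance $\delta$ from $W([0,\tau_{k-1}])$ on the prescribed side. These times form a spiral. By induction, every outward $\delta$-spiral with the same sides has $t_k\ge\tau_k$.

Let $R_k$ be the length of $W([0,\tau_k])$. At time $\tau_{k-1}$, the path is at the end of its range opposite to its next target. The strong Markov property and the gambler's ruin formula give $R_k=(R_{k-1}+\delta)e^{\xi_k}$, where the $\xi_k$ are independent standard exponential variables. With $\Xi_n:=\xi_1+\dots+\xi_n$, it follows that
\[
\delta e^{\Xi_n}\le R_n\le n\delta e^{\Xi_n}.
\]
Set $h:=\log(1/\delta)$. By monotonicity, it is enough to consider dyadic $\delta$, provided the constants have room to spare.

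For $n=\lfloor h/4\rfloor$, we have $\PP(\Xi_n>h/2)\le2^ne^{-h/4}$, which is summable over dyadic $\delta$. Almost surely, then, $R_n\le n\delta^{1/2}<[W]_0$ for small $\delta$. So $\tau_n<T$ and $N_\delta^+\ge n$.

For $n=\lceil9h\rceil$, we have $\PP(R_n\le1/\delta)\le\PP(\Xi_n\le2h)\le e^{2h}2^{-n}\le\delta^4$. Apply this, for both initial sides, to $W$ and to its time reversals from the points of $\delta^3\ZZ\cap[0,T+1]$. The total probability is $O(\delta)$, and the oscillation of $W$ on $[0,T+1]$ is eventually below $1/\delta$. So, almost surely and for small $\delta$, no $\delta$-spiral of length $n$ in $[0,T+1]$ starts from $0$ or runs inward from one of these points.

Finally, for small $\delta$, $W$ varies by at most $\delta$ on intervals of length $\delta^3$. An inward $2\delta$-spiral therefore remains a $\delta$-spiral when its initial time is moved up to the next grid point. Hence $N_{2\delta}<n$.
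\end{proof}

\subsection{The optimal rates}

\begin{proof}[Proof of Theorem \ref{T:rates}]
(a) The upper bound follows from Theorem \ref{T:upper} and Lemma \ref{L:holder}, by optimizing in $\delta$.

For the lower bound, let $\delta:=\frac12n^{-1-\alpha}$, and let $W^n$ be piecewise linear with $W^n_{k/n}=(-1)^kk\delta$ for $0\le k\le n$. Its oscillation is at most $2n\delta$ and its slope is at most $2n^2\delta$, so $[W^n]_\alpha\le1$. The nodes form an outward $\delta$-spiral of length $n$. Apply Proposition \ref{P:lower} with $\lambda=1$ and $n=\lceil\eps^{-1/(2+\alpha)}\rceil$.

(b) For the upper bound, use Theorem \ref{T:upper} and Lemma \ref{L:BM} with $\delta=\eps$. For the Hamiltonian \eqref{E:example}, the lower bound follows from Proposition \ref{P:lower} with $\lambda=1$ and $\delta=\eps^{1/2}$.

It remains to construct a quadratic example, which we do in dimension $d+1\ge4$. With $K:=1+\nor V\TT$, set
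\[
\widetilde H(p,y):=|p|^2+\theta(y_d)\cdot p'+V(y_d)\quad\text{and}\quad G(p,q,y):=|p|^2+2q\,\theta(y_d)\cdot p'+4\big(V(y_d)+K\big)q^2.
\]
Then $G$ is a positive definite quadratic form in $(p,q)\in\RR^{d+1}$, and $G(p,\frac12,y)=\widetilde H(p,y)+K$. Take $u_0$ from Proposition \ref{P:lower} with $\lambda\le1/2$. The datum $x_{d+1}/2+u_0(x)$ is $1$-Lipschitz. Its homogenization error for $G$ equals that of $u_0$ for $\widetilde H$.

For $|p'|\le\lambda$, the Hamiltonians $\widetilde H$ and \eqref{E:example} differ by $|p'|^2\le\lambda^2$, and so do their effective Hamiltonians. On functions that are $\lambda$-Lipschitz in $x'$, the corresponding operators $S^\eps(a)$, $\eps\ge0$, therefore differ by at most $\lambda^2|a|$. Lemma \ref{L:reduce}, applied at scale $\eps$ to both Hamiltonians, gives
\begin{equation}\label{E:G}
\cE_\eps(G,W)\ge c\min(\lambda\delta,\eps N_\delta^+)-C\eps-C\lambda^2[W]_0(N_\eps+1).
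\end{equation}
Choose $\lambda=\eps^{2/3}$ and $\delta=\eps^{1/4}$, and apply Lemma \ref{L:BM}.
\end{proof}

We end with three consequences.

\emph{Random media.} Theorem \ref{T:both} and Lemma \ref{L:holder}, with $\delta=\eps^{(1+\alpha)\beta/3}$, give the local rate $\eps^{(1+\alpha)\beta/3}$ for $0\le\alpha\le1$. For Brownian motion, Lemma \ref{L:BM} with $\delta=\eps^\beta$ and $\alpha=0$ gives $\eps^\beta\log^2(1/\eps)$.

\emph{Quadratic Hamiltonians.} In \eqref{E:G}, take the path $W^n$ with $\alpha=0$ and $n=\lceil\eps^{-1/4}\rceil$. It has $n$ monotone pieces, so $N_\eps\le n$. With $\lambda=\kappa\eps^{1/2}$ and $\kappa$ a small constant, we find $\cE_\eps(G,W^n)\gtrsim\eps^{3/4}$ for small $\eps$.

\emph{A single initial datum.} All the lower bounds are attained by one deterministic $u_*\in\Lip_1$, which depends on neither $\eps$ nor $W$. Choose compactly supported $\phi_k\in\Lip_1$ that are dense in $\Lip_1$ for local uniform convergence. Let $u_*:=\sum_k\phi_k(\cdot-z_k)$, with the $z_k$ so far apart that the supports are disjoint and $u_*(\cdot+z_k)=\phi_k$ on $B_k$.

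By Lemma \ref{L:reduce} and the finite speed of propagation, the error at a given point is continuous in $u_0\in\Lip_1$ for local uniform convergence. Moving $z_k$ to the nearest point of $\eps\ZZ^d$ changes the translated datum by at most $\sqrt d\,\eps$. Hence the error for $u_*$ on $\RR^d\times[0,T]$ is at least $\cE_\eps(H,W)-2\sqrt d\,\eps$.

\appendix
\section{Well-posedness}

We use one standard consequence of convexity. If a Lipschitz function satisfies a convex first-order inequality, such as $U_t+H(DU,x)\le0$, almost everywhere, then the inequality holds for every element of its generalized gradient. It therefore holds for test functions that touch from either side. We suppress $\eps$ in the notation.

\begin{proof}[Proof of Lemma \ref{L:wp}]
(a) For $a>0$, the function $U(\cdot,t):=S(a-t)\phi$ satisfies $-U_t+H(DU,x)=0$ almost everywhere in $\RR^d\times(0,a)$. It is thus a viscosity supersolution of $U_t-H(DU,x)=0$. Comparison gives the first inequality below, and the symmetric argument gives the second:
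\begin{equation}\label{E:galois}
S(-a)S(a)\le\mathrm{Id}\le S(a)S(-a).
\end{equation}
Grouping the factors in two ways, we deduce $S(b)S(-b)S(b)=S(b)$ for all $b\in\RR$. Part (a) follows by writing $S(a)=S(a-b)S(b)$ and $S(c)=S(b)S(c-b)$.

(b) By \eqref{E:galois} and the semigroup property, if $b\ge0$ and $a\in\RR$, then
\[
S(a)S(b)\le S(a+b)\le S(b)S(a).
\]
Hence, for $r\ge0$ and all $a,b\in\RR$,
\[
S(a-r)S(b+r)\le S(a-r)S(r)S(b)\le S(a)S(b).
\]
In other words,
\begin{equation}\label{E:mono}
\text{raising an interior entry of }w\text{ does not increase }S[w].
\end{equation}

Choose $c_0$ such that $H\ge-c_0$ everywhere and $H\le c_0$ on $B_L\times\RR^d$. Let $\cK$ be the set of Lipschitz $\psi$ with $H(D\psi,x)\le c_0$ almost everywhere. It contains $\Lip_L$, and, by coercivity, its elements are uniformly Lipschitz. By convexity, it is closed under local uniform limits.

For $\psi\in\cK$, the functions $\psi-c_0t$ and $\psi+c_0t$ are a subsolution and a supersolution of both equations $U_t\pm H(DU,x)=0$. Therefore
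\begin{equation}\label{E:time}
\nor{S(a)\psi-\psi}{\RR^d}\le c_0|a|.
\end{equation}
By contraction, the solutions satisfy $|U_t|\le c_0$, and so $H(DU,x)\le c_0$ almost everywhere. Thus every $S(a)$ preserves $\cK$. This gives the uniform Lipschitz bound.

Now suppose that $|w_k-w_k'|\le\delta$ for all $k$. By \eqref{E:mono},
\begin{align*}
S[w]=S[w_0,w_0,\dots,w_n,w_n]&\ge S[w_0,w_0'+\delta,\dots,w_n'+\delta,w_n]\\
&=S(w_n-w_n'-\delta)\,S[w']\,S(w_0'+\delta-w_0).
\end{align*}
By \eqref{E:time}, $S[w]\phi\ge S[w']\phi-4c_0\delta$. Exchanging $w$ and $w'$ finishes the proof of (b).

(c) Inserting a value between two consecutive entries does not change $S[w]$ if the value lies between them. So, on a common refinement, (b) bounds the difference between the operators of two piecewise linear paths by a multiple of their uniform distance. This gives the existence of the limit and its Lipschitz dependence on $W$. For \eqref{E:sandwich}, repeat the first and last entries of $(W_{r_k})$, move all interior entries to $M$ or to $m$, and apply \eqref{E:mono}.
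\end{proof}

\end{document}
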